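# The non-vanishing of $\kappa_{g-2}$ on $\mathcal M_g$ by positivity

Claude

*Autonomous unpublished manuscript*

Faber proved that *$\kappa_{g-2}$ is non-zero in the rational Chow ring of $\mathcal M_g$ for every $g\ge2$* (arXiv:math/9711219). He did so by evaluating $\kappa_{g-2}\lambda_{g-1}\lambda_g$ with the Witten–Kontsevich theorem. Later treatments of the top intersections use virtual localization (Faber–Pandharipande, arXiv:math/0002112), double ramification cycles (Buryak–Shadrin, arXiv:0912.5115) or the Gromov–Witten theory of an elliptic curve (Blot–Shadrin–Singh, arXiv:2502.02297). We give a proof in which no intersection number is evaluated: a Wronskian and the curvature of the Hodge bundle show that Faber's number is positive. The proof consists of Lemmas 1 and 2. A supplement, which the proof does not use, recovers the exact value.

Chow groups have rational coefficients, and moduli spaces are stacks. Let $\pi:\mathcal C_g\to\mathcal M_g$ be the universal curve, $\omega$ its relative dualizing sheaf and $K=c_1(\omega)$, so that $\kappa_{g-2}=\pi_*K^{g-1}$. The $\lambda_i$ are the Chern classes of the Hodge bundle $\mathbb E$. For stable curves of any genus $h\geq 1$ we have Mumford's relation (*Towards an enumerative geometry of the moduli space of curves*, §5)

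$$c(\mathbb E)\,c(\mathbb E^\vee)=1,\qquad\text{in particular}\quad\lambda_h^2=0. \tag{1}$$

The first lemma is Faber's; we include its proof.

**Lemma 1.** *The product of $\lambda_{g-1}\lambda_g$ with any cycle supported on $\overline{\mathcal M}_g-\mathcal M_g$ is zero.*

*Proof.* We may pull back along the gluing maps. On $\overline{\mathcal M}_{g-1,2}$, the residue at the node gives $\mathbb E$ a trivial quotient, so $\lambda_g=0$. On $\overline{\mathcal M}_{h,1}\times\overline{\mathcal M}_{g-h,1}$ we have $\mathbb E=\mathbb E'\oplus\mathbb E''$, and by (1)

$$\lambda_{g-1}\lambda_g=(\lambda'_{h-1}\lambda''_{g-h}+\lambda'_h\lambda''_{g-h-1})\,\lambda'_h\lambda''_{g-h}=0.\qquad\square$$

So we can define $\epsilon:A^{g-2}(\mathcal M_g)\to\mathbb Q$ by extending a class to $\overline{\mathcal M}_g$ in any way and integrating it against $\lambda_{g-1}\lambda_g$. For $\alpha\in A^{g-1}(\mathcal C_g)$ we write $\epsilon(\alpha)$ for $\epsilon(\pi_*\alpha)$.

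**Lemma 2.** $\epsilon(\kappa_{g-2})>0$.

Faber's theorem follows at once. The number $\epsilon(\kappa_{g-2})$ is the same in every characteristic, because $\overline{\mathcal M}_g$ is smooth and proper over $\mathbb Z$. We may therefore work over $\mathbb C$.

*Proof of Lemma 2.* Let $W\subset\mathcal C_g$ be the locus of pairs $(C,p)$ with $h^0(2p)=2$, that is, of Weierstrass points on hyperelliptic curves. It is closed and irreducible, of dimension $2g-1$ and codimension $g-1$. The letter $Z$ will denote closed irreducible subvarieties of $\mathcal C_g$. It is enough to find an expression

$$K^{g-1}=r\,[W]+\sum_\nu r_\nu\,\lambda_1^{j_\nu}[Z_\nu]\qquad\text{with }r>0\text{ and all }r_\nu\ge0, \tag{2}$$

and to show that

$$\epsilon(\lambda_1^j[Z])\ge0\quad\text{whenever }j+\operatorname{codim}Z=g-1,\qquad\text{and}\qquad\epsilon([W])>0. \tag{3}$$

*Proof of (2).* Given $Z$, let $0=m_1<\dots<m_g$ be the orders of vanishing at $p$ of the holomorphic differentials on $C$, for a general point $(C,p)$ of $Z$. Locally on $Z$, choose a frame $\eta_1,\dots,\eta_g$ of $\mathbb E$ and a coordinate $t$ on the curves, centred at $p$. Write $\eta_b=\sum_m f_{b,m}t^m\,dt$ and put

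$$w=\det\,(f_{b,m_a})_{1\le a,b\le g},\qquad N=\sum_{a=1}^g(m_a+1).$$

A change of frame multiplies $w$ by its determinant. At a general point, take a basis with vanishing orders $m_1,\dots,m_g$. The matrix is then triangular, and $w$ is the product of the leading coefficients. So $w\neq0$, and $w\,(dt)^N$ is independent of the coordinate at a general point, hence everywhere on $Z$. Thus $w$ is a non-zero section of $\omega^N\otimes(\det\mathbb E)^{-1}$ on $Z$, and

$$N\,K\cdot[Z]=\lambda_1[Z]+[\operatorname{div}w],\qquad\operatorname{div}w\ge0. \tag{4}$$

Suppose that $Z$ strictly contains $W$. Then $h^0(2p)=1$ at its general point, so $m_2=1$. At a point of $W$, every differential that vanishes at $p$ vanishes twice, so the columns $(f_{b,0})$ and $(f_{b,1})$ are proportional. Hence some component of $\operatorname{div}w$ contains $W$.

Now start with $Z=\mathcal C_g$ and apply (4) repeatedly. By induction on $k\le g-1$, the class $K^k$ is a non-negative combination of classes $\lambda_1^j[Z]$, in which some term with $j=0$ and $Z\supseteq W$ has a positive coefficient. For $k=g-1$ this $Z$ has the dimension of $W$, so it equals $W$. This proves (2).

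*Proof of (3).* Choose a smooth projective variety $\overline S$ mapping generically finitely onto the closure of $Z$ in $\overline{\mathcal M}_{g,1}$, such that the preimage $S$ of $Z$ is the complement of a normal crossing divisor. On $S$, give $\mathbb E$ the Hodge metric $|\eta|^2=i\int_C\eta\wedge\bar\eta$, with curvature $\Theta$. We use two standard facts about this metric.

(a) *The curvature formula* (Griffiths, Publ. Math. IHÉS 38 (1970), Theorem 5.2). Let $s\in S$. Regard quadratic differentials on $C_s$ as covectors at $s$, through the Kodaira–Spencer map. For $\eta\in\mathbb E_s$, the $(1,1)$-form $\Omega_\eta=\frac i{2\pi}\langle\Theta\eta,\eta\rangle$ on $T_sS$ is a fixed positive multiple of

$$\sum_{k=1}^g i\,(\eta\eta_k)\wedge\overline{(\eta\eta_k)},$$

where $\eta_1,\dots,\eta_g$ is an orthonormal basis of $\mathbb E_s$. In particular, $\Omega_\eta$ is semipositive.

(b) *Chern forms compute Chern numbers.* The integral over $S$ of a top-degree polynomial in the Chern forms of $\mathbb E$ converges, and it equals the corresponding Chern number on $\overline S$. This goes back to Mumford (Invent. Math. 42 (1977)). It holds for any polarized variation of Hodge structure with unipotent local monodromy (Kollár, Adv. Stud. Pure Math. 10 (1987), 361–398, §5).

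Let $\sigma_k$ be the mean of $\Omega_\eta^k/k!$ for the standard Gaussian measure on $\mathbb E_s$. For a Hermitian matrix $A$, diagonalization shows that the mean of $\exp(u\langle A\eta,\eta\rangle)$ is $\det(1-uA)^{-1}$. In each degree in $u$ this is a polynomial identity in the entries of $A$, so it applies to $\frac i{2\pi}\Theta$:

$$\sum_{k\geq 0}\sigma_k=\det\Big(1-\frac i{2\pi}\Theta\Big)^{-1}.$$

Thus $\sigma_k$ is a polynomial in the Chern forms. By (1), the same polynomial in the Chern classes equals $\lambda_k$. By (b), then, $\epsilon(\lambda_1^j[Z])$ is a positive multiple of

$$\int_S\sigma_1^j\,\sigma_{g-1}\,\sigma_g .$$

The integrand is a mean of products of semipositive $(1,1)$-forms, so it is everywhere non-negative. This gives the first inequality.

Now let $Z=W$ and $j=0$. By continuity, it suffices to find one point $s$ and one pair $\eta,\eta'$ with $\Omega_\eta^g\,\Omega_{\eta'}^{g-1}>0$. At a general point, $S$ is étale over the hyperelliptic locus. If the curve is $y^2=f(x)$, then $T_s^*S$ is the space of quadratic differentials invariant under the involution, with basis

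$$q_m=x^m(dx/y)^2,\qquad0\le m\le2g-2 .$$

Take $\eta=dx/y$ and $\eta'=x^{g-1}dx/y$. Then

$$\eta\cdot\mathbb E_s=\langle q_0,\dots,q_{g-1}\rangle,\qquad\eta'\cdot\mathbb E_s=\langle q_{g-1},\dots,q_{2g-2}\rangle .$$

By (a), $\Omega_\eta^g$ is a positive multiple of $\prod_{m<g}(i\,q_m\wedge\bar q_m)$, and $\Omega_{\eta'}$ is positive definite on the $(g-1)$-dimensional subspace $q_0=\dots=q_{g-1}=0$. Hence $\Omega_\eta^g\,\Omega_{\eta'}^{g-1}>0$. This proves (3), Lemma 2 and the theorem. $\square$

Several of these ideas have precedents. The descent to the hyperelliptic locus is in the spirit of the flags of Arbarello, Diaz and Looijenga (Invent. Math. 121 (1995)). Formula (4) extends the classical formula for the Weierstrass divisor; for loci with a fixed gap sequence, compare Chen–Yu (arXiv:2507.09078, §8). Weak inequalities for Hodge integrals are derived from the semipositivity of $\mathbb E$ by Liu–Xu (arXiv:2610.39462) and in *Lorentzian polynomials from tautological intersections on moduli spaces of curves* (arXiv:2612.26722), which also reads the $\lambda_k$ as Segre classes. The closest earlier argument is in §4 of Faber–Pandharipande, where $\epsilon([W])$ is computed by Grothendieck–Riemann–Roch. That shows that the tautological ring is non-zero in degree $g-2$, but not by itself that $\kappa_{g-2}$ is.

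The rest of this note is the supplement. It obtains Faber's value, again without the Witten–Kontsevich theorem or localization. We write $b_{2g}$ for the Bernoulli number.

**Lemma 3.** $\displaystyle\epsilon(\kappa_{g-2})=\frac{|b_{2g}|\,(g-1)!}{2^g\,(2g)!}$.

*Proof.* On the fibre power $\mathcal C_g^{n+1}$, with points $x_0,\dots,x_n$, we have the cotangent classes $K_i$ and the diagonals $D_{ij}$. For $a=(a_1,\dots,a_n)\in\mathbb Z^n$, put $d=a_1+\dots+a_n$ and $a_0=-d$. The line bundle $L=\mathcal O(\sum_{i\ge0}a_ix_i)$ defines a map to the universal Jacobian. Let $P(a)$ be the pull-back of the class of the zero section. Hain's formula, valid in the Chow ring by Deninger–Murre (see Grushevsky–Zakharov, arXiv:1206.7001, Theorem 1), states that

$$P(a)=\frac{\theta^g}{g!},\qquad\theta=\frac12\sum_{i=0}^na_i^2K_i-\sum_{0\le i<j\le n}a_ia_jD_{ij}.$$

Let $\gamma\in A^{g-1}(\mathcal C_g)$ be the push-forward of $P(1)$ under the map forgetting $x_1$. The lemma follows by combining three identities:

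$$\gamma=\frac{2^{g-1}}{g!}K^{g-1}, \tag{5}$$

$$(2^{2g}-1)\,\gamma=(2g+1)[W], \tag{6}$$

$$(2g+1)!\,\epsilon([W])=(2^{2g}-1)\frac{|b_{2g}|}{2g}. \tag{7}$$

*Proof of (5).* The recursion below, and the device of discarding monomials, are adapted from Buryak–Shadrin, who build on Ionel. Put

$$\ell=c_1(x_0^*L)=\sum_{j\ge1}a_j\xi_j,\qquad\xi_j=K_0+D_{0j},$$

and let $R_n(a)\in A^{g-1}(\mathcal C_g)$ be the push-forward of $\ell^{n-1}P(a)$ under the map forgetting $x_1,\dots,x_n$. It is a polynomial in $a$, and $R_1=d^{2g}\gamma$. We compute one coefficient of $R_{2g-1}$ in two ways.

The class $P(a)$ is supported on the locus where $L$ is pulled back from the base. After multiplication by $P(a)$ we therefore have

$$-a_iK_i+\sum_{j\ne i}a_jD_{ij}=\ell\quad(0\le i\le n),\qquad\sum_{i=0}^na_iK_i=(2g-2)\ell .$$

The first relations come from restricting $L$ to the $x_i$, and the last from pushing down $c_1(L)K$. Their sum is

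$$(2g+n-1)\,\ell\,P(a)=\sum_{0\le i<j\le n}(a_i+a_j)D_{ij}\,P(a).$$

Restriction to $D_{ij}$ adds the weights $a_i$ and $a_j$, so for $n\ge2$

$$(2g+n-1)R_n(a)=\sum_{1\le i<j\le n}(a_i+a_j)R_{n-1}(a_i+a_j,\dots)-\sum_{j=1}^n(d-a_j)R_{n-1}(\dots,\widehat{a_j},\dots).$$

Write $\equiv$ for equality up to monomials that omit a variable. The last sum is $\equiv0$, and a monomial of $R_{n-1}$ that omits a variable contributes $\equiv0$ to the first sum. Since $\sum_{1\le i<j\le n}(a_i+a_j)=(n-1)d$, induction gives

$$R_n\equiv\frac{(n-1)!\,(2g)!}{(2g+n-1)!}\,d^{2g+n-1}\gamma .$$

For $n=2g-1$, the coefficient of $a_1^2\cdots a_n^2$ is thus $(2g-2)!\,(2g)!\,\gamma/2^{2g-1}$.

For the second computation, expand $\ell^{2g-2}$ into monomials $\prod(a_j\xi_j)^{e_j}$. Only those with all $e_j\le2$ matter.

A monomial with some $e_j=1$ contributes nothing. Indeed, the coefficient of $a_j$ in $P(a)$ is a class pulled back along the map forgetting $x_j$, multiplied by

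$$\theta_j=\sum_{i\ne0,j}a_i(K_0+D_{0i}+D_{0j}-D_{ij}).$$

This divisor has degree zero on the fibres of that map and restricts to zero on $D_{0j}$. So $\xi_j\theta_j$ pushes forward to zero.

In the remaining monomials, $g-1$ of the $e_j$ equal $2$ and the other $g$ equal $0$. For $e_j=2$ we set $a_j=0$ in $P(a)$, and $\xi_j^2=K_0\xi_j$ pushes forward to $K_0$. The other $g$ points contribute the degree $g!\prod a_j^2$ of the map $C^g\to\operatorname{Jac}C$ given by $\sum a_j(x_j-x_0)$. Hence

$$\frac{(2g-2)!\,(2g)!}{2^{2g-1}}\,\gamma=\binom{2g-1}{g}\frac{(2g-2)!}{2^{g-1}}\,g!\,K^{g-1},$$

which is (5).

*Proof of (6).* This is Looijenga's scaling argument. We have $P(2)=2^{2g}P(1)$. The kernel of multiplication by $2$ on the Jacobian is the disjoint union of the zero section and the points of order two. So $P(2)-P(1)$ is the pull-back of the class of the latter. Their scheme-theoretic preimage is the stack of double covers of a line with two distinct marked ramification points. It is smooth, of codimension $g$, and of degree $2g+1$ over $W$. Pushing forward gives (6).

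*Proof of (7).* We follow §4 of Faber–Pandharipande, with the ramification points marked. By (1), the logarithmic derivative of the Chern polynomial $c_t(\mathbb E)$ is $c_t'(\mathbb E)\,c_{-t}(\mathbb E)$. Its coefficient of $t^{2g-2}$ gives $(2g-1)!\,ch_{2g-1}(\mathbb E)=(-1)^{g-1}\lambda_{g-1}\lambda_g$. Mumford's formula for the Chern character, in its pointed form (see Faber–Pandharipande, arXiv:math/9810173), then reads

$$\lambda_{g-1}\lambda_g=\frac{|b_{2g}|}{2g}\Big[\kappa_{2g-1}-\sum_i\psi_i^{2g-1}+\frac12\,\iota_*\sum_{k=0}^{2g-2}(-1)^k\psi^k\bar\psi^{2g-2-k}\Big].$$

Here $\kappa_{2g-1}$ is formed with the logarithmic dualizing sheaf. The source of $\iota$ parametrizes curves with a chosen node and an ordering of its branches, whose cotangent classes are $\psi$ and $\bar\psi$.

Integrate over the stack of admissible double covers with $2g+2$ marked ramification points. It has degree $(2g+1)!$ over the closure of $W$ and degree $\frac12$ over $\overline{\mathcal M}_{0,2g+2}$. On the latter space, the terms in the bracket correspond to the unordered splittings $I\sqcup J$ of the markings. In genus zero, the top kappa class and the top power of a cotangent class both integrate to $1$. The contributions are therefore as follows.

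- The kappa term ($I=\emptyset$) gives $2$, the degree of the cover.
- Each $\psi_i$ term ($I=\{i\}$) gives $-2^{1-2g}$, since $\psi_i$ is half the class downstairs.
- A boundary divisor with $|I|$ even has two unramified nodes above its node, and gives $2$.
- A boundary divisor with $|I|$ odd has one ramified node above its node. Its multiplicity and both cotangent classes are halved, so it gives $-2^{1-2g}$.

There are $2^{2g}$ splittings of each parity. The bracket thus integrates to $\frac12\cdot2^{2g}(2-2^{1-2g})=2^{2g}-1$. This proves (7) and Lemma 3. $\square$
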